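\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\noindent{\it Proof.}\ }
\def\QED{\hfill Q.E.D.\medskip}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\l{\lambda}
\def\e{\epsilon}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\r{{\mathbf r}}
\def\tF{\widetilde{F}}

\begin{document}

\centerline{\Large\bf Gaudin functions with two parameters,}
\smallskip
\centerline{\Large\bf and wheel conditions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lascoux characterized the Gaudin function of level $r$ by a table of
specializations. We show that the zeros in this table already determine the
function up to a scalar, and that this remains true when the zeros are deformed
by a second parameter. We find the exact range of parameters $q,t$ for which the
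characterization holds in any number of variables, and describe in all degrees
the ideal defined by the zeros. The Euler-Poincar\'e formula and Warnaar's
generating function, which Lascoux obtained in level $1$, are extended to every
level. The new function reduces to Lascoux's determinant for $q=t$, to the
domain wall partition function of spin $r/2$ for $t=q^{-r}$, and to a staircase
Macdonald polynomial for $t^3q^{r-1}=1$.
\end{abstract}

\section{Gaudin functions with two parameters}

Throughout, $\x=\{x_1,\ldots,x_n\}$ and $\y=\{y_1,\ldots,y_n\}$ are alphabets of
indeterminates. We put $\Delta(\x)=\prod_{i<j}(x_j-x_i)$,
$R(A,B)=\prod_{a\in A,\,b\in B}(a-b)$ and $(z;q)_r=\prod_{i=0}^{r-1}(1-q^iz)$.
The \emph{degree} of a symmetric polynomial means its degree in any single
variable. Other conventions are collected in the last section.

For a positive integer $r$, Lascoux \cite{Lascoux} introduced the Gaudin function
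of level $r$,
$$ G_n^r=\frac{R(\x,\y(1+\cdots+t^r))}{\Delta(\x)\Delta(\y)}\,
 \det\left(\frac{1}{(x_i-y_j)(x_i-ty_j)\cdots(x_i-t^ry_j)}\right). $$
Level $1$ is the determinant of Gaudin, Izergin and Korepin
\cite{Gaudin,Izergin,Korepin}, that is, the partition function of the six-vertex
model with domain walls. Theorem 2 of \cite{Lascoux} singles out $G_n^r$, among
symmetric polynomials in $\x$ of degree at most $(n-1)r$, by its values on the
$n$-subsets of $\y(1+\cdots+t^r)$. The value is $0$ when two letters come from the
same $y_j$, and is an explicit product in the $(r+1)^n$ other cases. The further
results of that paper, on Euler-Poincar\'e characteristics and on Macdonald
polynomials, are confined to level $1$.

Two other families of the same degree extend level $1$. One is the higher spin
partition function of Caradoc, Foda and Kitanine \cite{CFK}. The other consists
of the staircase Macdonald polynomials, which satisfy the wheel conditions of
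Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Fonseca and Balogh \cite{FB} proved
that these two families meet at a root of unity, by means of a uniqueness lemma
for wheel conditions in all the $2n$ variables at that root. A similar lemma for
Schur functions is in \cite{BCS}. We shall see that the three families are the
restrictions to three curves of a single function of two parameters.

Let $q,t$ be non-zero complex numbers, or indeterminates. Coefficients are taken
in any field containing $q,t$ and the $y_j$. We say that a symmetric polynomial
$f(\x)$ has \emph{level $r$ at $y$} if
$$ f(q^ay,\,tq^by,\,x_3,\ldots,x_n)=0\qquad\text{for all }0\leq a\leq b<r\,. $$
These specializations are the \emph{wheels} $(a,b)$ at $y$. There is no condition
when $r=0$ or $n=1$. The only hypothesis on the parameters will be
\begin{equation}\label{H}
 q^k\neq 1\quad\text{and}\quad tq^k\neq 1\qquad\text{for }1\leq k\leq r-1\,.
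\end{equation}

\begin{theorem}\label{Main}
Assume (\ref{H}). Up to a factor independent of $\x$, there is exactly one
non-zero symmetric polynomial in $\x$ of degree at most $(n-1)r$ which has level
$r$ at each of $y_1,\ldots,y_n$. There is none of smaller degree. This polynomial
$F_n^r(\x,\y)=F_n^r(\x,\y;q,t)$ can be normalized by
\begin{equation}\label{Norm}
 F_n^r(\y,\y)=\prod_{i\neq j}\ \prod_{b=0}^{r-1}(y_i-tq^by_j)\,,
\end{equation}
and is then also a symmetric polynomial in $\y$, of degree at most $(n-1)r$.

If $n>r$, then (\ref{H}) is necessary for uniqueness.
\end{theorem}

For the proof we let the levels and the number of points vary. Let
$y_1,\ldots,y_m$ be indeterminates, let $\r=(r_1,\ldots,r_m)$ with
$0\leq r_j\leq r$, and put $|\r|=\sum r_j$. For an integer $\rho$, denote by
$W_n^\rho(\r)$ the space of symmetric polynomials in $x_1,\ldots,x_n$, of degree at
most $|\r|-\rho$, having level $r_j$ at $y_j$ for each $j$. Theorem \ref{Main} is
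about $W_n^r(r^n)$, where $r^n=(r,\ldots,r)$. A prime on $\x$, $\y$ or $\r$
indicates that the last entry is removed. The next lemma is a version of
Korepin's recursion \cite{Korepin}.

\begin{lemma}\label{Restrict}
Assume (\ref{H}), $n\geq 2$ and $r_m\geq 1$. For $f\in W_n^\rho(\r)$ one has
$$ f(\x',y_m)=f^\flat(\x')\prod_{b=0}^{r_m-1}R(\x',tq^by_m)\,,\qquad
   f^\flat\in W_{n-1}^\rho(\r')\,. $$
The kernel of $f\mapsto f^\flat$ is $R(\x,y_m)\,\overline W$, where $\overline W$ is
the space $W_n^\rho(\r',r_m-1)$ formed with $qy_m$ in place of $y_m$.
\end{lemma}

\Proof The wheels $(0,b)$ show that $f(\x',y_m)$ vanishes at the $r_m$ distinct
points $x_1=tq^by_m$. By symmetry it is divisible by the stated product. This
product is non-zero on the wheels at $y_1,\ldots,y_{m-1}$, so the quotient
vanishes on them.

If $f^\flat=0$, then $f=R(\x,y_m)\,g$. The factor $R(\x,y_m)$ vanishes on the wheels
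$(0,b)$ at $y_m$. It is non-zero on the wheels at the other points and, by
(\ref{H}), on the wheels $(a,b)$ at $y_m$ with $1\leq a\leq b<r_m$. The latter are the
wheels of level $r_m-1$ at $qy_m$. Hence $f\in W_n^\rho(\r)$ if and only if
$g\in\overline W$. \QED

Fix $\rho$ and write $w_n(\r)=\dim W_n^\rho(\r)$. Replacing $y_m$ by $qy_m$ does not
change dimensions, so that
\begin{equation}\label{Ineq}
 w_n(\r',r_m)\leq w_{n-1}(\r')+w_n(\r',r_m-1)\,.
\end{equation}

\begin{lemma}\label{Bound}
Assume (\ref{H}) and $\rho\geq 1$.
\begin{itemize}
\item[(a)] If $m<n$, then $W_n^\rho(\r)=0$.
\item[(b)] If $m=n$, then $w_n(\r)\leq\prod_j\max(r_j-\rho+1,0)$.
\item[(c)] An element of $W_n^r(r^n)$ which vanishes at $\x=\y$ is zero.
\end{itemize}
\end{lemma}

\Proof (a) Use induction on $m+|\r|$. For $m=0$ the bound on the degree is
negative. If $r_m=0$, the last point can be dropped. Otherwise both terms on the
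right of (\ref{Ineq}) vanish.

(b) This is clear for $n=1$. Let $n\geq2$. If $r_n<\rho$, then $W_n^\rho(\r)$ is
contained in $W_n^{\rho-r_n}(\r')$, which is zero by (a). If $r_n\geq\rho$, we apply
(\ref{Ineq}) until the last level has become $\rho-1$. This gives
$w_n(\r)\leq(r_n-\rho+1)\,w_{n-1}(\r')$.

(c) For $n=1$ the space consists of constants. For $n\geq 2$, the kernel in Lemma
\ref{Restrict} is zero by (b), and $f(\y)$ is a non-zero multiple of $f^\flat(\y')$.
One concludes by induction on $n$. \QED

\noindent{\it Proof of Theorem \ref{Main}.} Lemma \ref{Bound}(b), with $\rho=r$ and
$\rho=r+1$, gives uniqueness and the minimality of the degree. The polynomial
$F_n^r$ is constructed in Section 2, using only the two lemmas above.

Suppose that (\ref{H}) fails. Then $q^{r-1}$ or $tq^{r-1}$ is one of
$1,q,\ldots,q^{r-2}$. Every wheel of level $r$ at $y$ therefore contains one of
$y,qy,\ldots,q^{r-2}y$, and
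\begin{equation}\label{Bad}
 g=\prod_{j=1}^m\ \prod_{a=0}^{r-2}R(\x,q^ay_j)
\end{equation}
has level $r$ at $y_1,\ldots,y_m$. For $m=n>r$, its degree $n(r-1)$ is less than
$(n-1)r$. Both $g$ and $(x_1+\cdots+x_n)g$ are then solutions. \QED

Take $q=t$. Hypothesis (\ref{H}) says that $t,\ldots,t^r$ differ from $1$, and the
wheels at $y$ are the pairs of distinct letters of $y(1+\cdots+t^r)$. Now
$$ \Delta(\x)\Delta(\y)\,G_n^r=\sum_{\sigma\in{\mathfrak S}_n}{\rm sgn}(\sigma)
   \prod_j\prod_{i\neq\sigma(j)}\prod_{k=0}^r(x_i-t^ky_j)\,. $$
Each term vanishes on the wheels, and only $\sigma=1$ survives at $\x=\y$. Thus
$$ G_n^r=(-1)^{\binom n2}\,F_n^r(\x,\y;t,t)\,. $$
A symmetric polynomial of degree $\leq d$ in $N$ variables is zero if it vanishes
on all the $N$-subsets of a set of $d+N$ points, as one sees on multiplying it by
the Vandermonde. With $N=n-2$ and $d=(n-1)r$, it follows that the zeros in
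Lascoux's table are equivalent to our wheel conditions. Theorem \ref{Main} thus
shows that a single one of the $(r+1)^n$ non-zero entries is needed.

For $n=2$, one has $F_2^1=(x_1-ty_2)(x_2-ty_1)+t(x_1-y_1)(x_2-y_2)$. The parameter
$q$ first appears in
\begin{align*}
F_2^2={}&(x_1-ty_2)(x_1-tqy_2)(x_2-ty_1)(x_2-tqy_1)\\
 &+\frac{t(1+q)(1-t)}{1-tq}\,(x_1-y_1)(x_2-y_2)(x_1-tqy_2)(x_2-tqy_1)\\
 &+t^2(x_1-y_1)(x_1-qy_1)(x_2-y_2)(x_2-qy_2)\,.
\end{align*}

We now remove the restriction on the degree. For $\rho\geq 0$, and $\e\in\N^m$ such
that $\e_j\leq r_j-\rho$ for all $j$, put
$$ \Phi^\rho_\e=\prod_{j=1}^m\left(\,\prod_{a=0}^{\e_j-1}R(\x,q^ay_j)
     \prod_{b=\e_j+\rho}^{r_j-1}R(\x,tq^by_j)\right). $$
This product has degree $|\r|-m\rho$. It vanishes on all the wheels $(a,b)$ of level
$r_j$ at $y_j$, except possibly those with $\e_j\leq a\leq b<\e_j+\rho$. These
exceptions are the wheels of level $\rho$ at $q^{\e_j}y_j$. We write
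$q^\e\y=\{q^{\e_1}y_1,\ldots,q^{\e_n}y_n\}$.

\begin{theorem}\label{Ideal}
Assume (\ref{H}).
\begin{itemize}
\item[(a)] If $\rho\geq1$ and $m=n$, the products $\Phi_\e^\rho\,F_n^\rho(\x,q^\e\y)$,
$0\leq\e_j\leq r_j-\rho$, form a basis of $W_n^\rho(\r)$.
\item[(b)] If $\rho\leq 0$ and $m$ is arbitrary, then
$$ \dim W_n^\rho(\r)=\sum_{k=0}^n e_k(r_1,\ldots,r_m)\binom{n-k-\rho}{n-k}\,. $$
When $t\neq1$, this space is spanned by the products $g\,\Phi_\e^0$, with $g$
symmetric of degree at most $-\rho$.
\end{itemize}
In particular, for $0\leq s\leq r$, the symmetric polynomials of degree at most
$(n-1)r+s$ having level $r$ at $y_1,\ldots,y_n$ form a space of dimension $(s+1)^n$.
\end{theorem}

\Proof (a) The products lie in $W_n^\rho(\r)$, and their number is the bound of Lemma
\ref{Bound}(b). Evaluate them at the points $\x=q^\eta\y$, with $\eta$ in the same
range as $\e$. The value is $0$ if $\eta_j<\e_j$ for some $j$. For $\eta=\e$, the
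factor $F_n^\rho$ is non-zero by (\ref{Norm}). So is $\Phi_\e^\rho$, by (\ref{H}),
because the differences $\e_j-a$ and $b-\e_j$ which occur lie between $1$ and
$r-1$. The matrix of values is triangular and invertible.

(b) For $\rho\leq0$, Lemma \ref{Restrict} remains true for $n=1$, if $W_0^\rho$ is
taken to be the field of coefficients. Call $d_n(\r)$ the stated sum. It equals
$w_n(\r)$ when $n=0$ or $m=0$, it is unchanged when an entry $r_m=0$ is dropped, and
it satisfies (\ref{Ineq}) with equality. Hence $w_n(\r)\leq d_n(\r)$.

Let $t\neq1$, and let $U_n(\r)\subseteq W_n^\rho(\r)$ be the span of the $g\,\Phi_\e^0$.
Suppose $n,r_m\geq1$. The terms with $\e_m\geq1$ span
$R(\x,y_m)\,U_n(\r',r_m-1)$, the last point being $qy_m$, and they are killed by
$f\mapsto f^\flat$. For $\e_m=0$, since $(t;q)_{r_m}\neq0$, the image
$(g\,\Phi_\e^0)^\flat$ is a non-zero multiple of $g(\x',y_m)\,\Phi^0_{\e'}(\x')$.
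Every symmetric polynomial in $\x'$ of degree $\leq-\rho$ has the form
$g(\x',y_m)$. Indeed, it is a polynomial of total degree $\leq-\rho$ in the
$e_k(\x')$, and these are affine combinations of the $e_k(\x',y_m)$. Therefore
$$ \dim U_n(\r)\geq\dim U_{n-1}(\r')+\dim U_n(\r',r_m-1)\,. $$
By induction $\dim U_n(\r)\geq d_n(\r)$, which proves (b) for $t\neq1$.

Finally, $W_n^\rho(\r)$ is defined by linear equations whose coefficients are
polynomials in $t$. Its dimension at $t=1$ is thus at least the generic one,
$d_n(\r)$. \QED

Together with Lemma \ref{Bound}(a), this gives the dimension in every degree, for
arbitrary levels at $m\leq n$ points. For each $n\geq2$, hypothesis (\ref{H}) is
necessary for this description: if it fails, the polynomial (\ref{Bad}) with $m=1$
contradicts Lemma \ref{Bound}(a). Two points are left open. We do not determine
$W_n^\rho(\r)$ when $m>n$ and $\rho\geq1$. Nor do we list, for $2\leq n\leq r$, the
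parameters violating (\ref{H}) at which the single space $W_n^r(r^n)$ still has
dimension $1$.

\section{Euler-Poincar\'e characteristics in every level}

In this section $q,t$ are indeterminates unless otherwise stated. Operators act
on $\y$ and are written on the right. The Euler-Poincar\'e characteristic of the
flag manifold, in the form used in \cite{Lascoux}, is
$$ f\,\Cup_\omega=\sum_{\sigma\in{\mathfrak S}_n}
   \left(f\prod_{i<j}\frac{ty_i-y_j}{y_i-y_j}\right)^\sigma . $$
One has $1\,\Cup_\omega=[n]!$, where $[n]!=(t;t)_n/(1-t)^n$
\cite[III.1.4]{Macdonald}.

Let $g(\y)$ be symmetric, let $\alpha(y),\beta(y)$ be functions of one variable, and
let $u$ be a scalar. Put
$$ g_k=\alpha(y_1)\cdots\alpha(y_k)\,\beta(y_{k+1})\cdots\beta(y_n)\;
   g(qy_1,\ldots,qy_k,y_{k+1},\ldots,y_n)\,, $$
and denote by $\theta$ the passage from $g_k$ to $g_{k+1}$. We define
$$ g\,E_u(\alpha,\beta)=\frac1{[n]!}\;
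   g_0\,(1-u\theta)(1-ut\theta)\cdots(1-ut^{n-1}\theta)\,\Cup_\omega\,. $$
Expand the product by the $t$-binomial theorem, and sum first over the subgroup
${\mathfrak S}_k\times{\mathfrak S}_{n-k}$, which fixes $g_k$. This gives
\begin{equation}\label{E}
 g\,E_u(\alpha,\beta)=\sum_{I}(-u)^{|I|}\,t^{\binom{|I|}2}
 \prod_{i\in I,\,j\notin I}\frac{ty_i-y_j}{y_i-y_j}\,
 \prod_{i\in I}\alpha(y_i)\prod_{j\notin I}\beta(y_j)\;g(q^I\y)\,,
\end{equation}
where $I$ runs over the subsets of $\{1,\ldots,n\}$, and $q^I\y$ is obtained by
multiplying by $q$ the letters $y_i$, $i\in I$. We denote by $E'_u$ the same
operator on the $n-1$ letters of $\y'$.

\begin{theorem}\label{Raise}
Let $F_n^0=1$. For $r\geq0$, put $u=tq^r$, and let $w$ be an indeterminate. Then
\begin{multline}\label{RaiseA}
 F_n^r\;E_u\bigl((y-w)R(\x,y),\ (y-uw)R(\x,uy)\bigr)\\
   =(1-u)^n\,y_1\cdots y_n\,R(\x,uw)\,F_n^{r+1}\,,
\end{multline}
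and, for $n\geq2$,
\begin{multline}\label{RaiseB}
 F_n^r\;E'_u\bigl((ty-y_n)R(\x,y),\ (y-uy_n)R(\x,uy)\bigr)\\
   =(1-u)^{n-1}\,y_1\cdots y_{n-1}\,F_n^{r+1}\,.
\end{multline}
The coefficients of $F_n^r$ belong to $\Q[q,t]\bigl[(qt;q)_{r-1}^{-1}\bigr]$ for
$r\geq 1$.
\end{theorem}

Theorem 3 of \cite{Lascoux} involves an arbitrary function $f$, and amounts to an
identity between the coefficients of $f(x_1)$. Up to normalization and the
substitution $(\x,\y)\to(t\y,\x)$, that identity is the case $r=0$ of
(\ref{RaiseB}). The idea of producing the determinant of level $1$ by applying a
difference operator to a product is in \cite{KN,Warnaar}. Rains \cite{Rains} uses
it for his elliptic interpolation kernel, whose difference equation is a relative
of (\ref{RaiseA}).

\medskip
\Proof We construct $F_n^r$ by induction on $r$, which also completes the proof of
Theorem \ref{Main}. Suppose that $F_n^r$ is a polynomial, symmetric and of degree at
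most $(n-1)r$ in each alphabet, having level $r$ at each $y_j$ and satisfying
(\ref{Norm}). Suppose moreover that
\begin{equation}\label{Dual}
 F_n^r=0\quad\text{when}\quad x_1=q^ay_1=tq^by_2\,,\quad 0\leq a\leq b<r\,.
\end{equation}
This says that, as a polynomial in $\y$, it has level $r$ at each $x_i$ for the
parameters $q^{-1},t^{-1}$. All this is true for $r=0$.

Let $S_w$ be the left side of (\ref{RaiseA}), and $T_I$ its term of index $I$ in
(\ref{E}). The sum $S_w$ is symmetric in each alphabet. It is a polynomial, because
$\Delta(\y)S_w$ is a polynomial antisymmetric in $\y$.

\smallskip
{\it Zeros.} Let $0\leq a\leq b\leq r$, and first take $x_1=q^ay_1$, $x_2=tq^by_1$. If
$1\in I$, then either $a=0$ and $R(\x,y_1)=0$, or we have a wheel of level $r$ at
$qy_1$. If $1\notin I$, then either $b=r$ and $R(\x,uy_1)=0$, or we have a wheel of
level $r$ at $y_1$. Thus each $T_I$ has level $r+1$ at $y_1$, and likewise at every
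$y_j$.

Next take $x_1=q^ay_1=tq^by_2$; here we argue as in \cite[Lemma 3.1]{FJMM}. No
denominator of (\ref{E}) vanishes. By (\ref{Dual}), $F_n^r(\x,q^I\y)=0$ except
possibly in three cases:
\begin{itemize}
\item $1\in I$ and $a=0$, in which case $R(\x,y_1)=0$;
\item $2\notin I$ and $b=r$, in which case $R(\x,uy_2)=0$;
\item $1\notin I$, $2\in I$ and $a=b$, in which case the factor $ty_2-y_1$ vanishes.
\end{itemize}
So each $T_I$ satisfies (\ref{Dual}) with $r+1$ in place of $r$.

\smallskip
{\it Degree.} For $I$ not containing $1$, compare $T_{I\cup\{1\}}$ with $T_I$. At
$y_1=0$, the first is the second multiplied by
$$ -ut^{|I|}\cdot t^{-|I|}\cdot u^{-1}=-1\,. $$
As $y_1\to\infty$, both are $O(y_1^{(n-1)r+n+1})$. The coefficient of this power in
the first is that of the second multiplied by
$$ -ut^{|I|}\cdot t^{n-1-|I|}\cdot u^{-n}\cdot q^{(n-1)r}=-1\,. $$
Hence $S_w=y_1\cdots y_n\,H_w$, where $H_w$ has degree at most $(n-1)(r+1)$ in $\y$.

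\smallskip
{\it Identification.} At $\y=\x$, only $T_\emptyset$ survives, and (\ref{Norm}) gives
\begin{equation}\label{Value}
 H_w\big|_{\y=\x}=(1-u)^n\,R(\x,uw)\prod_{i\neq j}\prod_{b=0}^{r}(x_i-tq^bx_j)\,.
\end{equation}
Apply Lemma \ref{Bound}(c), in level $r+1$, with the two alphabets exchanged and
the parameters inverted, to $R(\x,0)H_w-R(\x,uw)H_0$. It shows that
$$ x_1\cdots x_n\,H_w=R(\x,uw)\,H_0\,. $$
Since $x_1\cdots x_n$ is prime to $R(\x,uw)$, it divides $H_0$. We define the
polynomial
$$ F_n^{r+1}=\frac{H_0}{(1-u)^n\,x_1\cdots x_n}\,. $$
It satisfies (\ref{RaiseA}). Its degree in $\x$ is at most $(n-1)r+n-1$, it has the
two kinds of zeros found above, and (\ref{Value}) gives its normalization. The
induction is complete.

\smallskip
{\it Denominators.} By construction, the coefficients of $(t;q)_r^n\,F_n^r$ are
polynomials in $q,t$. Suppose that $F_n^r$ had a pole of order $k\geq1$ along $t=1$.
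The value of $(1-t)^kF_n^r$ at $t=1$ would be a non-zero element of $W_n^r(r^n)$ for
the parameters $(q,1)$, vanishing at $\x=\y$. This contradicts Lemma
\ref{Bound}(c). So $F_n^r$ can be specialized at every pair $(q,t)$ satisfying
(\ref{H}), and the specialization has the properties stated in Theorem \ref{Main}.

\smallskip
{\it Proof of (\ref{RaiseB}).} Write $w=y_n$. Lemma \ref{Restrict}, uniqueness and
(\ref{Norm}) give
\begin{equation}\label{Korepin}
 F_n^r\big|_{x_n=w}=F_{n-1}^r(\x',\y')\prod_{b=0}^{r-1}R(\x',tq^bw)\,R(w,tq^b\y')\,.
\end{equation}
Both sides of (\ref{RaiseB}) have degree at most $(n-1)(r+1)$ in $\x$, and level
$r+1$ at $y_1,\ldots,y_{n-1}$. For the left side this holds term by term, as above.
By Lemma \ref{Bound}(a), such a polynomial is zero if it is divisible by
$R(\x,w)$. It therefore suffices to compare the two sides at $x_n=w$.

Insert (\ref{Korepin}) into the left side. The letter $y=y_i$ contributes
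$$ (ty-w)(w-y)R(\x',y)\prod_{b=1}^{r}(w-tq^by)
   =(y-w)R(\x',y)\prod_{b=0}^{r}(w-tq^by) $$
when $i\in I$, and $(y-uw)R(\x',uy)\prod_{b=0}^{r}(w-tq^by)$ when $i\notin I$. The
left side thus becomes the product of
$$ \prod_{b=0}^{r-1}R(\x',tq^bw)\ \prod_{b=0}^{r}R(w,tq^b\y') $$
by the left side of (\ref{RaiseA}) for $\x',\y'$. By (\ref{RaiseA}), and
(\ref{Korepin}) in level $r+1$, this is the right side of (\ref{RaiseB}) at $x_n=w$.
\QED

\section{Macdonald polynomials and higher spin}

Put $\x^\vee=\{x_1^{-1},\ldots,x_n^{-1}\}$, and
$\tF_n^r=(x_1\cdots x_n)^{(n-1)r}F_n^r(\x^\vee,\y;q,t)$. The case $r=1$ of the
following identity is Warnaar's formula \cite[Th.~3.1]{Warnaar}, with which
\cite{Lascoux} concludes.

\begin{theorem}\label{Generating}
For indeterminates $q,t$ and every $r\geq0$,
$$ \sum_\l b_\l P_\l(\x)P_\l(\y)\prod_{i=1}^n(q^{\l_i}t^{n-i+1};q)_r
  =(t;q)_r^n\;\tF_n^r\,\prod_{i,j}\frac{(tq^rx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}\,, $$
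the sum being over partitions with at most $n$ parts.
\end{theorem}

\Proof Call $\Omega_r$ the last product, and put $u=tq^r$. One has
$$ \Omega_r(\x,q^I\y)=\Omega_{r+1}(\x,\y)\prod_{k=1}^n\left(\,
   \prod_{i\in I}(1-x_ky_i)\prod_{j\notin I}(1-ux_ky_j)\right). $$
Consequently (\ref{RaiseA}), with $w=0$ and $\x^\vee$ in place of $\x$, reads
$$ \bigl(\Omega_r\tF_n^r\bigr)\,E_u(1,1)=(1-u)^n\,\Omega_{r+1}\tF_n^{r+1}\,. $$
The operator $E_u(1,1)$ multiplies $P_\l(\y)$ by
$\prod_i(1-q^{\l_i+r}t^{n-i+1})$. The theorem follows by induction from the case
$r=0$, which is the Cauchy formula. \QED

At a primitive cube root of unity, the function of level $1$ becomes a Schur
function of $2n$ variables \cite{Okada,Stroganov}. Lascoux records an analogue for
$G_n^r$ at other roots of unity. With two parameters, this phenomenon takes place
along whole curves. The \emph{$(k,r)$-curves} are certain components of
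$t^{k+1}q^{r-1}=1$; they are defined in the last section.

\begin{theorem}\label{Staircase}
Let $k,r\geq2$, and let $\l$ be the partition in which each of
$(n-1)r,\ldots,r,0$ occurs $k$ times. At the generic point of a $(k,r)$-curve,
\begin{multline*}
 P_\l\bigl(\x+\y(t^{-1}+\cdots+t^{1-k})\bigr)\\
 =\Bigl((-t)^rq^{\binom r2}\Bigr)^{\binom n2}\,F_n^r(\x,\y)
  \prod_{i<j}\ \prod_{l=1}^{k-2}\ \prod_{b=0}^{r-1}(t^{-l}y_i-tq^by_j)\,.
\end{multline*}
In particular, $F_n^r(\x,t\y)$ is symmetric in all its $2n$ variables whenever
$t^3q^{r-1}=1$ and (\ref{H}) holds.
\end{theorem}

\Proof Hypothesis (\ref{H}) holds at the generic point. The left side has degree
$(n-1)r$ in $\x$. It has level $r$ at $y_j$, by Lemma \ref{Wheel} with $z=t^{1-k}y_j$
and $(s_1,\ldots,s_k)=(0,\ldots,0,a,b)$. By Theorem \ref{Main}, it only remains to
compute its value $V$ at $\x=\y$. Factorizations of this kind are known (see
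\cite{CDL}), and the one we need is obtained as follows.

By Lemma \ref{Wheel} again, $V$ vanishes when $t^{-l}y_i=tq^by_j$, for $i<j$,
$0\leq l<k$ and $0\leq b<r$. These hyperplanes are distinct, and their number
$kr\binom n2$ is the total degree of $V$. Hence
$$ V=c\,\prod_{i<j}\ \prod_{l=0}^{k-1}\ \prod_{b=0}^{r-1}(t^{-l}y_i-tq^by_j) $$
for a constant $c$. Consider the coefficient of $\prod_iy_i^{kr(n-i)}$ in $V$. By
triangularity in the dominance order, the only monomial of $P_\l$ contributing to
it is the one in which the $k$ letters $t^{-l}y_i$ have exponent $r(n-i)$, for
$i=1,2,\ldots$ successively. This gives $c=1$. Since $t^{1-k}=t^2q^{r-1}$, the
factors with $l=k-1$ can be written
$$ t^{1-k}y_i-tq^by_j=-tq^b\,(y_j-tq^{r-1-b}y_i)\,. $$
Together with the factors with $l=0$, they produce (\ref{Norm}) and the stated
constant.

For the last assertion, take $k=2$. The only component of $t^3q^{r-1}=1$ which is
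not a $(2,r)$-curve is $tq^{(r-1)/3}=1$, when $3$ divides $r-1$, and it is excluded
by (\ref{H}). On the other components, the symmetry passes from the generic point
to every point where $F_n^r$ is regular. \QED

We turn to the vertex model of spin $r/2$. Let $v$ be an indeterminate and $q=v^2$.
Put $\bar\x=\x(1+\cdots+q^{r-1})$ and $\bar\y=\y(1+\cdots+q^{r-1})$. Let $\z$ be the
alphabet of the $z_{j,l}=v^{-1}q^ly_j$, for $1\leq j\leq n$, $0\leq l\leq r$. The
reduced domain wall partition function \cite{CFK,FB} is
$$ Z=\frac{R(\bar\x,\z)}{\Delta(\bar\x)\Delta(\bar\y)}\,
   \det\left(\frac1{(\xi-z_{j,l})(\xi-z_{j,l+1})}\right), $$
with rows indexed by $\xi\in\bar\x$ and columns by the pairs $(j,l)$, $0\leq l<r$.
It is a symmetric polynomial in $\x$, of degree at most $(n-1)r$ \cite[\S3]{FB}.

\begin{theorem}\label{Spin}
Up to a sign and a power of $v$,
$$ Z=\left(\frac{(q;q)_r}{(1-q)^r}\right)^{n}F_n^r(\x,v\y;q,q^{-r})\,. $$
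\end{theorem}

\Proof Put $t=q^{-r}$, so that (\ref{H}) holds. Column $(j,l)$ is the difference of
the columns $(\xi-z_{j,l+1})^{-1}$ and $(\xi-z_{j,l})^{-1}$, divided by
$z_{j,l+1}-z_{j,l}$. By multilinearity, the determinant is a combination of the
Cauchy determinants obtained by omitting from $\z$ one letter $z_{j,\e_j}$ for each
$j$. Evaluating them gives
$$ Z=\sum_{\e\in\{0,\ldots,r\}^n}c_\e(\y)\prod_jR(\bar\x,z_{j,\e_j})\,. $$
Here the $c_\e$ do not depend on $\x$, and $c_0$ equals
$(1-q)^{-nr}(y_1\cdots y_n)^{-r}$ up to a sign and a power of $v$.

Up to a power of $q$, the resultant $R(\bar\x,z_{j,\e_j})$ is the product of the
$R(\x,q^avy_j)$ for $\e_j-r\leq a<\e_j$. The term of index $\e$ is therefore
proportional to $\Phi_\e^0$, formed with level $r$ at the points $vy_j$. Thus $Z$
has level $r$ at these points. At $\x=v\y$ only $\e=0$ survives, and $\Phi_0^0$
takes the value
$$ (q^{-r};q)_r^n\;(v^ny_1\cdots y_n)^r\;F_n^r(v\y,v\y)\,. $$
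Theorem \ref{Main} now identifies $Z$. \QED

The curves $t=q^{-r}$ and $t^3q^{r-1}=1$ meet at $(q,t)=(v^2,v)$, where
$v=\exp(2\pi\sqrt{-1}/(2r+1))$, and (\ref{H}) holds there. For $r\geq2$, Theorems
\ref{Staircase} and \ref{Spin} give at this point the main theorem of \cite{FB}.

\section{Note: Macdonald polynomials and wheels}

Alphabets are written as sums. Thus $A+B$ is the disjoint union, and
$A(1+\cdots+t^r)$ consists of the $t^ia$, for $a\in A$ and $0\leq i\leq r$. The $e_k$
are the elementary symmetric functions.

We use three properties of the Macdonald polynomials $P_\l=P_\l(\,\cdot\,;q,t)$
\cite[VI.4]{Macdonald}. First, $P_\l$ is the monomial function $m_\l$ plus a
combination of $m_\mu$ with $\mu$ smaller in the dominance order. Secondly, one has
the Cauchy formula
$$ \sum_\l b_\l P_\l(\x)P_\l(\y)
   =\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}\,, $$
which defines the constants $b_\l$. Thirdly, $E_u(1,1)$ is Macdonald's operator
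$D_n(-u)$, and
$$ P_\l(\y)\,E_u(1,1)=P_\l(\y)\prod_{i=1}^n(1-uq^{\l_i}t^{n-i})\,. $$

Let $k\geq1$, $r\geq2$ and $d=\gcd(k+1,r-1)$. A \emph{$(k,r)$-curve} is a curve
$t^{(k+1)/d}q^{(r-1)/d}=\zeta$, where $\zeta$ is a primitive $d$-th root of unity. At
its generic point, $q^it^j=1$ only if $(i,j)$ is an integer multiple of
$(r-1,k+1)$. The following statement is part of \cite[Lemma 2.3, Th.~2.4]{FJMM}.

\begin{lemma}\label{Wheel}
Let $\l=(\l_1\geq\cdots\geq\l_N\geq0)$ satisfy $\l_i-\l_{i+k}\geq r$ for
$1\leq i\leq N-k$. Then $P_\l$, in $N$ variables, is regular at the generic point of a
$(k,r)$-curve. At that point it vanishes whenever $k+1$ of its variables take the
values
$$ z,\ tq^{s_1}z,\ t^2q^{s_2}z,\ \ldots,\ t^kq^{s_k}z\,,\qquad
   0\leq s_1\leq\cdots\leq s_k\leq r-1\,. $$
\end{lemma}

\end{document}
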